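\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{On uniform and coarse rigidity of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\maps}[1]{\overset{#1}\longrightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm i}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\begin{document}

\begin{abstract}
Any Banach space $X$ with a uniformly continuous almost uncollapsed map into a Banach space $E$ embeds, uniformly and coarsely at once, into a space finitely representable in $L^p(E)$, for each $1\le p<\infty$. This removes all assumptions on $X$ from a theorem of Rosendal. When $X$ has an unconditional basis, the target can be $L^p(E)$ itself. In general it cannot: we construct separable spaces $X$ and $E$ with such a map for which $X$ embeds neither uniformly nor coarsely into any $L^p(E)$, $1\le p<\infty$. This answers a question of Braga in the negative.
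\end{abstract}

\maketitle

We study how much of an embedding can be recovered from a map between real Banach spaces that is only known to separate points at one fixed distance. For a map $X\maps\phi E$, put
$$
\omega_\phi(t)=\sup_{\norm{x-y}\le t}\norm{\phi(x)-\phi(y)},\qquad
\kappa_\phi(t)=\inf_{\norm{x-y}\ge t}\norm{\phi(x)-\phi(y)}.
$$
Thus $\phi$ is a {\em uniform embedding} when it is uniformly continuous and $\kappa_\phi(t)>0$ for all $t>0$, and a {\em coarse embedding} when $\omega_\phi$ is finite and $\kappa_\phi$ is unbounded. It is {\em uncollapsed} if $\kappa_\phi(t)>0$ for some $t$, and {\em almost uncollapsed} if
$$
\inf_{\norm{x-y}=t}\norm{\phi(x)-\phi(y)}>0
$$
for some $t>0$. The first half of the next question belongs to Problem 1.2 of B. Braga \cite{Braga} (see also Problem 3.7 of \cite{BS}).

\begin{quest}\label{quest}
Let $X\maps\phi E$ be uniformly continuous and almost uncollapsed. Must $X$ embed uniformly or coarsely into $E$? Must it at least do so into $L^p(E)$ for some $p<\infty$?
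\end{quest}

For uncollapsed maps, C. Rosendal \cite{Ros1} proved the following.
\begin{itemize}
\item[$(*)$] If there is a uniformly continuous uncollapsed map from $X$ to $E$, then $X$ has a simultaneously uniform and coarse embedding into $\ell^p(E)$ for every $1\le p<\infty$.
\end{itemize}
He later showed that the target can be $E$ whenever $E$ contains a copy of $E\oplus E$ \cite{Ros2}. For almost uncollapsed maps, Braga \cite{Braga} answered Question \ref{quest} positively when $E=\ell^p$ with $1\le p\le2$ or $p=\infty$. Moreover, the obstructions to embeddings that come from cotype and from Kalton's interlacing graphs also obstruct these weaker maps \cite{Braga,Ros1,Ros4}. The closest result for general $E$ is the main theorem of \cite{Ros3}. There, $X$ is assumed to carry a strongly continuous linear isometric action of an amenable group with a dense orbit on the sphere, and is then embedded into a space finitely representable in $L^2(E)$.

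Our first theorem shows that no assumption on $X$ is needed.

\begin{thm}\label{main}
Let $X\maps\phi E$ be a uniformly continuous almost uncollapsed map between Banach spaces and let $1\le p<\infty$.
\begin{enumerate}
\item[(a)] There is a simultaneously uniform and coarse embedding of $X$ into some Banach space $V$ finitely representable in $L^p(E)$.
\item[(b)] If $X$ has an unconditional basis, one can take $V=L^p(E)$.
\end{enumerate}
\end{thm}

One would like to take $V=L^p(E)$ for all $X$. Our second theorem, which occupies most of the paper, shows that this is impossible. So both halves of Question \ref{quest} have a negative answer.

\begin{thm}\label{counter}
There are separable Banach spaces $X$ and $E$, admitting a uniformly continuous almost uncollapsed map $X\maps\phi E$, with the following property. For every $1\le p<\infty$, every measure space $\Omega$ and every map $X\maps f L^p(\Omega;E)$,
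$$
\kappa_f(t)\le 250\,p\;\omega_f(s)\qquad\text{for all }s,t>0.
$$
In particular, $X$ embeds neither uniformly nor coarsely into $L^p(\Omega;E)$.
\end{thm}

The proof of Theorem \ref{main}(a) starts with the familiar averaging over translations (compare \cite{NP,Ros1}). We then average over dilations, where \cite{Ros3} averages over isometries.

\begin{proof}[Proof of Theorem \ref{main}]
(a) After rescaling, $\norm{\phi(x)-\phi(y)}\ge\delta>0$ whenever $\norm{x-y}=1$. Let $(F_\alpha)$ be a F\o lner net of finite subsets of the discrete abelian group $X$, each with its uniform probability measure. Let $W$ be the ultraproduct of the spaces $L^p(F_\alpha;E)$ along a cofinal ultrafilter, and let $b(x)\in W$ be represented by the functions $z\mapsto\phi(z+x)-\phi(z)$. These are bounded by $\omega_\phi(\norm x)<\infty$, so the F\o lner property gives
$$
\norm{b(x)-b(y)}=\norm{b(x-y)}\le\omega_\phi(\norm{x-y}).
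$$
Also $\norm{b(x)}\ge\delta$ when $\norm x=1$.

The formula $\Phi(x)(t)=b(tx)$ defines a uniformly continuous map $X\maps\Phi L^p([0,1];W)$. Suppose that $v=x-y$ has norm at least $2$ and put $s=1/\norm v$. For $0\le t\le\frac12$,
$$
\delta\le\norm{b(sv)}=\norm{b((t+s)v)-b(tv)}\le\norm{b((t+s)v)}+\norm{b(tv)}.
$$
Integrating, we get $\delta/4\le\int_0^1\norm{b(tv)}\,dt\le\norm{\Phi(x)-\Phi(y)}$. Thus $\Phi$ is uncollapsed, and $(*)$ embeds $X$ into $V=\ell^p(L^p(W))$. Since $W$ is finitely representable in $L^p(E)$, so is $V$.

(b) By uniform continuity, $\phi$ separates points uniformly over some interval of distances. A finite direct sum of dilates of $\phi$ therefore does so over any prescribed compact interval in $]0,\infty[$. Replacing $E$ by a finite $\ell^p$-sum of copies of $E$ does not change $L^p(E)$. So we may assume that the basis $(e_i)$ is $1$-unconditional and that $\norm{\phi(x)-\phi(y)}\ge\delta>0$ whenever $\frac12\le\norm{x-y}\le1$.

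Let $\xi=(\xi_i)$ be a sequence of random functions on $\R$, constant on each interval $\pm[2^l,2^{l+1}[$, $l\in\mathbb Z$, with all these values independent and uniform in $[0,1]$. The map
$$
T_\xi(x)=\sum_i\Big(\int_0^{x_i}\xi_i\Big)e_i
$$
is $1$-Lipschitz on $X$. Hence $\Phi(x)(\xi)=\phi(T_\xi x)$ defines a uniformly continuous map $X\maps\Phi L^p(E)$. By $(*)$, it suffices to show that $\Phi$ is uncollapsed.

For reals $|a|\le|b|$, there is a step function $v$, supported on at most four of our intervals, with $|v|\le8$, $\int_0^av=0$ and $\int_0^bv=b-a$. Indeed, we may assume $b>0$. If $a\le b/4$, use a multiple of the indicator of $[c/2,c[$, where $c$ is the power of $2$ with $c\le b<2c$. Otherwise take the power of $2$ with $c\le a<2c$, and let $v=1$ on $[c,8c[$ and $v=-2(a-c)/c$ on $[c/2,c[$.

Now suppose $\norm{x-y}\ge512$, and let $u$ be the restriction of $y-x$ to the coordinates where $|x_i|\le|y_i|$. Exchanging $x$ and $y$ if necessary, we have $s=1/\norm u\le1/256$. When $u_i\ne0$, let $v_i$ be the step function associated with $x_i,y_i$, viewed as a vector in $\R^4$. Cut the lines parallel to $v_i$ into consecutive translates of $[0,s[\,v_i$ and swap these in adjacent pairs. Leave fixed those points of $[0,1]^4$ that would be sent outside the cube; they have measure at most $64s$. Doing this for every $i$ gives a measure preserving map $\xi\mapsto\xi'$ with
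$$
T_{\xi'}x=T_\xi x,\qquad T_{\xi'}y-T_\xi y=s\sum_i\eps_iu_ie_i,
$$
where $\eps_i\in\{0,\pm1\}$ and $\Ex|\eps_i|\ge\frac34$. The last vector has norm at most $1$ and, by unconditionality and Jensen's inequality, expected norm at least $\frac34$. So its norm lies in $[\frac12,1]$ with probability at least $\frac12$, whereby
$$
\delta/2\le\Ex\norm{\phi(T_{\xi'}y)-\phi(T_\xi y)}\le2\norm{\Phi(x)-\Phi(y)}.
$$
This shows that $\Phi$ is uncollapsed.
\end{proof}

The Haar basis of $L^q([0,1])$ is unconditional for $1<q<\infty$. As for $L^1([0,1])$, it contains $\ell^2$ isometrically, while the square root of its metric embeds isometrically into $\ell^2$. So finite representability is not needed for the principal examples of \cite{Ros3}.

\begin{cor}
Let $1\le p,q<\infty$. If $L^q([0,1])$ has a uniformly continuous almost uncollapsed map into $E$, then it has a simultaneously uniform and coarse embedding into $L^p(E)$.
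\end{cor}

We turn to Theorem \ref{counter}. Roughly, the essential part of $\phi$ will notice the rotation of a vector of size $P$ through the angle $2\pi/2^k$ only when $2^k$ is comparable to $P$. Random phases on finite graphs will force all other maps to share this defect, unless they use coordinates reserved for the graph at hand or for later ones. A finite form of Kalton's interlacing argument \cite{Kalton} excludes that possibility. We also borrow random lifts of graphs \cite{AL}, Maurey's empirical method, and the use of large girth to keep families of graphs from embedding into each other (compare Section 9.1 of \cite{MN}). Complex vector spaces are regarded as real ones.

Fix $n\ge1$. The following parameters depend only on $n$, which is added as a subscript when necessary:
$$
w=2^{-n-7},\qquad K=w^{-n},\qquad q=2^K,\qquad D=nq.
$$
Let $U$ be the group of $q$th roots of unity and put $\tau_k=e^{2\pi\ii/2^k}\in U$ for $1\le k\le K$. By Ramsey's theorem, choose $N$ so that every colouring of the $(D+2)$-element subsets of $\{1,\dots,N\}$ with $2^{D+1}$ colours has a homogeneous set of size $5D^{2n}$.

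An {\em $n$-graph} is a finite connected regular graph $Q$ of girth greater than $100D$, together with {\em phases} $\theta(v,v')=\overline{\theta(v',v)}\in U$ on its oriented edges. Its {\em atoms} are the vectors $\zeta e_v\in\C^Q$, where $\zeta\in U$ and $v$ is a vertex. The distance $d$ between atoms is the graph distance between their vertices. For atoms $a=\zeta e_v$ and $c=\zeta'e_{v'}$ with $d(a,c)\le50D$, let $\theta(a,c)$ be $\zeta\overline{\zeta'}$ times the product of the phases along the unique geodesic from $v$ to $v'$. Write $m\sim m'$ if $d(m,m')=1$ and $\theta(m,m')=1$.

Define a complex linear map $B$ from $\C^Q$ to the functions on the set of atoms by
$$
Ba(c)=\big(D-d(a,c)\big)_+\,\theta(a,c)\qquad\text{for atoms }a,c,
$$
understood to be $0$ when $d(a,c)\ge D$. Then $Bx(\zeta c)=\overline\zeta Bx(c)$ and
\begin{equation}\label{atoms}
\norm{Bm}_\infty=D,\qquad\norm{Bm-Bm'}_\infty\le1\quad\text{if }m\sim m'.
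\end{equation}
We also use the local maximum $(Bx)^*(c)=\max_{d(b,c)\le2D}|Bx(b)|$.

For complex numbers with $0<|z|\le|z'|$, let $U_{z'}$ be the group of roots of unity whose order is the largest power of $2$ not exceeding $\max\{1,|z'|\}$, and set
$$
\psi_{z,z'}(\alpha,\alpha',\beta)=\Big(\min\big\{1,\tfrac{|z|}2\big\}-\min_{\xi\in U_{z'}}\max\big\{|\alpha-\xi z|,\,|\alpha'-\xi z'|,\,\big|\beta-|z'|\big|\big\}\Big)_+.
$$
These functions take values in $[0,1]$ and are $1$-Lipschitz for the maximum norm. Choose a finite set $\Psi$ of them that approximates every $\psi_{z,z'}$ to within $w$, uniformly on arguments of modulus at most $DN+1$. A {\em test} on $Q$ is a function on $\C^Q$ of the form
$$
g(x)=\psi\big(Bx(c),Bx(c'),(Bx)^*(c)\big),
$$
where $\psi\in\Psi$ and the atoms $c,c'$, called its {\em centres}, satisfy $d(c,c')\le2D$. Observe that $|g(x)-g(y)|\le\norm{Bx-By}_\infty$, that $g(x)=0$ if $Bx$ vanishes at one of the centres, and that $x\mapsto g(\tau x)$ is again a test for $\tau\in U$.

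\begin{lem}\label{tests}
Let $x,y\in\C^Q$.
\begin{enumerate}
\item[(a)] If $\norm x_1\le N$ and $\delta=\norm{Bx-By}_\infty\le1$, then $|g(x)-g(y)|\ge\delta/4-2w$ for some test $g$.
\item[(b)] For each vertex $v$ there are numbers $\beta_k(v,x)\ge0$, vanishing when $x=0$, so that $\sum_k\beta_k(v,x)\le40$ and
$$
|g(\tau_kx)-g(x)|\le\beta_k(v,x)
$$
for all tests $g$ whose centres are within distance $D$ of $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume $\delta>0$. Both $Bx$ and $By$ are bounded by $DN+1$. Pick $c$ with $|Bx(c)-By(c)|=\delta$ and, exchanging $x$ and $y$ if needed, assume that $z=Bx(c)$ has modulus at least $\delta/2$. Let $c'$ attain $(Bx)^*(c)$ and put $z'=Bx(c')$. For $\xi\in U_{z'}\setminus\{1\}$ we have $|z'-\xi z'|\ge4$, so $|By(c')-\xi z'|\ge3$. The minimum over $\xi$ in the definition of $\psi_{z,z'}$ is therefore $0$ for $x$ and at least $\delta$ for $y$. The two values of $\psi_{z,z'}$ thus differ by at least $\delta/4$, and it remains to approximate by a member of $\Psi$.

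(b) Let $P$ be the maximum of $|Bx|$ within distance $D$ of $v$. Suppose that $g$ is built from $\psi_{z,z'}$ and that $g(\tau_kx)\ne g(x)$. Then $\tau_k\notin U_{z'}$, so $2^k>|z'|$. As one of the two values is nonzero,
$$
|z'|/2\le|Bx(c')|\le P\le(Bx)^*(c)\le3|z'|/2.
$$
Rotating $x$ amounts to rotating $z,z'$ in the opposite direction, so the two values differ by at most $|1-\tau_k||z'|\le4\pi P/2^k$. Let $\beta_k(v,x)$ be this last number when $2^k>2P/3$, and $0$ otherwise. The sum is at most $12\pi$.
\end{proof}

These notions extend to disjoint unions of $n$-graphs, with distinct components at infinite distance. The {\em $L$-pattern} of a finite list of atoms records which pairs $a,c$ from the list have $d(a,c)\le L$ and, for these, the values $d(a,c)$ and $\theta(a,c)$.

\begin{lem}\label{patterns}
Let $S$ be a list of $s\ge1$ atoms in a disjoint union of $n$-graphs, and let $L\le8D$. For a constant $C_n$ depending only on $n$, the following hold.
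\begin{enumerate}
\item[(a)] As $c$ varies, the list $(S,c)$ has at most $C_ns^2$ different $L$-patterns.
\item[(b)] Suppose that $\tilde S$ has the same $2L$-pattern as $S$ and lies in $n$-graphs of degree greater than $s$. If $d(c,S)\le L$, then $(S,c)$ has the same $L$-pattern as $(\tilde S,\tilde c)$ for some $\tilde c$.
\item[(c)] Consider only graphs of degree greater than $s+2$, and view the tests as functions of the coefficients of a linear combination of $S$. There are at most $C_ns^4$ such functions, and the set of nonzero ones is determined by the $16D$-pattern of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $d(c,S)\le L$, and consider the geodesics from $c$ to the members of $S$ within distance $L$. Let $o$ be the atom over their last common vertex with $\theta(o,c)=1$. It lies on the geodesic between two of these members, $a_1$ and $a_2$, which may coincide. For $a\in S$, we have $d(a,c)\le L$ if and only if $d(a,o)+d(o,c)\le L$. In that case these two numbers agree and $\theta(a,c)=\theta(a,o)$. The pattern is thus determined by $o$ and $d(o,c)$, which proves (a).

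For (b), take $\tilde o$ on the geodesic from $\tilde a_1$ to $\tilde a_2$ with $d(\tilde a_1,\tilde o)=d(a_1,o)$ and $\theta(\tilde a_1,\tilde o)=\theta(a_1,o)$. If $d(a,o)\le L$ or $d(\tilde a,\tilde o)\le L$, the triples $a,a_1,a_2$ and $\tilde a,\tilde a_1,\tilde a_2$ have the same mutual distances, all at most $2L$, and so span isometric trees. Hence $d(a,o)=d(\tilde a,\tilde o)$ and $\theta(a,o)=\theta(a,a_1)\theta(a_1,o)=\theta(\tilde a,\tilde o)$. Some edge at $\tilde o$ starts no geodesic of length at most $2L$ to $\tilde S$. Follow a geodesic of length $d(o,c)$ starting with this edge, and let $\tilde c$ be the atom at its end with $\theta(\tilde o,\tilde c)=1$. By the first paragraph, $\tilde c$ is as required.

For (c), apply (b) with $L=2D$ to the atoms occurring in the maximum $(Bx)^*(c)$. This shows that the function given by a test is determined by $\psi$ and the $4D$-pattern of $(S,c,c')$, so the count follows from (a). A nonzero function has $d(c,S)\le D$. Applying (b) to $c$ with $L=8D$ and then to $c'$ with $L=4D$ gives the last assertion.
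\end{proof}

We use these counts through the Vapnik--Chervonenkis inequality (see Chapter 3 of \cite{DL}), in the following form. Let $\mathcal F$ be a countable family of complex functions of modulus at most $1$, having at most $\Pi$ different restrictions to any $t$ points. For independent identically distributed points $\sigma_i$,
\begin{equation}\label{VC}
\Ex\sup_{g\in\mathcal F}\Big|\frac1t\sum_{i=1}^tg(\sigma_i)-\Ex g(\sigma_1)\Big|\le6\sqrt{\frac{\log(2\Pi)}t}.
\end{equation}

We can now define the spaces. Partition $\{2,3,\dots\}$ into infinite sets $I_n$ with $\min I_n>n$. For $j\in I_n$, let $Q_j$ be an $n$-graph, to be specified in Lemma \ref{inequality}, and let $M_j$ be its set of atoms. Let $X_n$ be the complex $\ell^1$-space over $\bigsqcup_{j\in I_n}Q_j$ with the equivalent norm
$$
\norm x=\max\big\{\norm x_1/N,\;\norm{Bx}_\infty\big\},
$$
and let $X$ be the $\ell^1$-sum of the $X_n$. For $x\in X_n$, we write $x_j$, $x_{\ge j}$ and $x_{>j}$ for its restrictions to the indicated graphs.

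Suppose $x\in X_n$ and $\norm x_1\le N$. Splitting its real and imaginary parts by sign, write $x$ as a nonnegative combination of the atoms $\pm e_v,\pm\ii e_v$. Let $a$ be the random vector that equals each of these atoms with probability $1/(2N)$ times its coefficient, and is $0$ otherwise. For independent copies $a_1,\dots,a_r$, the vector $\sigma=\frac{2N}r(a_1+\dots+a_r)$ has mean $x$. By Lemma \ref{patterns}(a) and \eqref{VC}, we can fix $r=r_n$, independent of $x$ and of the graphs, so that $\Ex\norm{B\sigma-Bx}_\infty\le w$.

A {\em sample} is a nonzero vector of $X_n$ that is $2N/r$ times a sum of at most $r$ atoms. We fix one such list of atoms for each sample. Let $\Sigma_n$ be the set of samples and let $\pi(x)\in\ell^1(\Sigma_n)$ be the law of $\sigma$, with its mass at $0$ discarded. Then $\pi$ is Lipschitz on $\{\norm x_1\le N\}$ and, for every test $g$,
\begin{equation}\label{sample}
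|\langle g,\pi(x)\rangle-g(x)|\le w,\qquad\text{where }\langle g,\mu\rangle=\sum_\sigma g(\sigma)\mu(\sigma).
\end{equation}
For real $\mu\in\ell^1(\Sigma_n)$, let $\mathsf t_n(\mu)=\sup_g|\langle g,\mu\rangle|$, the supremum being over all tests on the graphs $Q_j$, $j\in I_n$.

For $j\in I_n$, let $\Sigma^j$ be the finite set of samples with $\sigma_j\ne0$ and $\sigma_{>j}=0$, and let $M_{\le j}$ be the union of the $M_i$ with $i\in I_n$ and $i\le j$. Put $H_1=\{0\}$ and
$$
H_j=\ell^1(Q_j;\C)\oplus\ell^\infty(M_{\le j};\C)\oplus\ell^1(\Sigma^j;\R),\qquad\norm{(u,\gamma,\mu)}=\norm u_1+\norm\gamma_\infty+w\norm\mu_1.
$$
For a sequence $y=(y_j)$ with $y_j\in H_j$, the third components of the $y_j$, $j\in I_n$, make up a function $\mu_n(y)$ on $\Sigma_n$. We let $E$ be the space of sequences for which
$$
\norm y=\sum_j\norm{y_j}+\sum_n\mathsf t_n(\mu_n(y))<\infty.
$$
Since $\mathsf t_n\le\norm\cdot_1$, this is an $\ell^1$-sum over $n$ of renormed $\ell^1$-sums of finite-dimensional spaces. It is therefore a separable Banach space. We write
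$$
\rho_i(y)=\norm{y_i}+\mathsf t_i(\mu_i(y)),\qquad\norm y_{\ge j}=\sum_{i\ge j}\rho_i(y).
$$

\begin{lem}\label{map}
For any choice of the graphs, there is a uniformly continuous map $X\maps\phi E$ with $\norm{\phi(x)-\phi(y)}\ge1/128$ whenever $\norm{x-y}=1$.
\end{lem}

\begin{proof}
For $x\in X_n$, define a probability vector on $\{0\}\cup I_n$ by $\lambda_0(x)=1-\min\{1,\norm x_1/N\}$ and
$$
\lambda_j(x)=\min\{1,\norm{x_{\ge j}}_1/N\}-\min\{1,\norm{x_{>j}}_1/N\}.
$$
Increasing $\norm{x_j}_1$ by $Nh$ increases $\lambda_j$ by at most $h$ and increases no other coordinate. Hence $\norm{\lambda(x)-\lambda(y)}_1\le2\norm{x-y}_1/N$. Note that $\lambda_j(x)>0$ implies $\norm{x_{>j}}_1\le N$. So we may put
$$
\nu(x)=\sum_{j\in\{0\}\cup I_n}\lambda_j(x)\pi(x_{>j}),\qquad\gamma_j(x)=\big(e^{\ii\,{\rm Re}\,Bx(c)}\big)_{c\in M_{\le j}},
$$
and
$$
\phi_n(x)=\Big(x_j/N,\;\lambda_j(x)\gamma_j(x),\;\nu(x)|_{\Sigma^j}\Big)_{j\in I_n}\in E.
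$$
The map $\phi_n$ is Lipschitz and $\phi_n(0)=0$. With $\Lambda_j(x)=\sum_{i<j}\lambda_i(x)$, \eqref{sample} gives
\begin{equation}\label{read}
|\langle g,\nu(x)\rangle-\Lambda_j(x)g(x)|\le w\qquad\text{for all tests $g$ on }Q_j.
\end{equation}
Let $\delta=\norm{x-y}$. The three components contribute at most $\delta$, $3\delta$ and $2w$ to $\norm{\phi_n(x)-\phi_n(y)}$, while $\mathsf t_n$ contributes at most $3\delta+2w$ by \eqref{read}. Thus
\begin{equation}\label{upper}
\norm{\phi_n(x)-\phi_n(y)}\le7\delta+4w.
\end{equation}

We claim also that
\begin{equation}\label{lower}
\norm{\phi_n(x)-\phi_n(y)}\ge\delta/32-3w\qquad\text{if }\delta\le1.
\end{equation}
The first component gives this unless $\norm{x-y}_1/N<\delta/32$. In that case $\norm{\lambda(x)-\lambda(y)}_1\le\delta/16$, and $\norm{Bx_j-By_j}_\infty=\delta$ for some $j$. At some atom of $M_j$, the real part of $Bx-By$ then lies in $[\delta/\sqrt2,\delta]$, so $\norm{\gamma_i(x)-\gamma_i(y)}_\infty\ge\delta/2$ for all $i\ge j$ in $I_n$. If $\Lambda_j(x)\le\frac12$, the second component therefore contributes at least $\delta/4-\delta/16$. If $\Lambda_j(x)>\frac12$, then $\norm{x_j}_1\le N$, and Lemma \ref{tests}(a) with \eqref{read} yields
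$$
\mathsf t_n(\nu(x)-\nu(y))\ge\tfrac12(\delta/4-2w)-\delta/16-2w=\delta/16-3w.
$$
This proves \eqref{lower}.

For $x=(x^n)\in X$, set $\phi(x)=\sum_n\phi_n(x^n)$. As $\sum_nw_n=1/128$, the series converges by \eqref{upper}. Using the Lipschitz property for finitely many $n$ and \eqref{upper} for the rest, we see that $\phi$ is uniformly continuous. Summing \eqref{lower} over $n$ gives the lower bound $1/32-3/128=1/128$.
\end{proof}

In the next lemma, expectations are over a uniformly random ordered pair $m\sim m'$ in $M_j$ and an independent uniform $k\in\{1,\dots,K\}$. For $M_j\maps FE$ and a given $p$, write
\begin{align*}
\mathsf{rot}(F)^p&=\Ex\norm{F(\tau_km)-F(m)}^p,&\mathsf{edge}(F)^p&=\Ex\norm{F(m)-F(m')}^p,\\
\mathsf{tail}(F)^p&=\Ex\norm{F(m)}_{\ge j}^p,&\mathsf{size}(F)^p&=\Ex\norm{F(m)}^p.
\end{align*}

\begin{lem}\label{inequality}
The graphs can be chosen so that, for all $n$, all $j\in I_n$, all $1\le p\le n$ and all maps $M_j\maps FE$,
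\begin{equation}\label{poincare}
\mathsf{rot}(F)\le16p\;\mathsf{edge}(F)+42\;\mathsf{tail}(F)+30\;\mathsf{size}(F)/D.
\end{equation}
\end{lem}

\begin{proof}
We proceed by recursion on $j$. At stage $j$ we choose $Q=Q_j$, along with lower bounds for the degrees and girths of all later graphs. We arrange that \eqref{poincare} holds at $j$ for every choice of later graphs respecting these bounds. Below, constants and $O(\cdot)$ may depend on $j$ and on the earlier graphs, but not on $Q$ or on the later graphs. Put $\eps=1/(qD)$.

\smallskip
{\em Step 1: approximation.}
Let $y$ be in the unit ball of $E$ and let $l<j$, so that $\norm{\mu_l(y)}_1\le1/w_l$. By Lemma \ref{patterns}(c), the tests have $O(t^4)$ restrictions to any $t$ elements of $\Sigma_l$, provided that $Q$ and the later graphs have degree greater than $2tr_l+2$. (The earlier graphs carry only $O(1)$ tests.) Apply \eqref{VC} to the random signed point mass that equals ${\rm sgn}(\mu_l(y)(\sigma))\mathbf 1_\sigma$ with probability $w_l|\mu_l(y)(\sigma)|$ and is $0$ otherwise. For a suitable constant $t$, we obtain $\nu_l$, equal to $1/(tw_l)$ times a signed sum of at most $t$ point masses, with
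$$
\mathsf t_l(\mu_l(y)-\nu_l)\le\eps/j.
$$
We fix this $t$ and impose the above degree bounds. Let also $(\hat y_i)_{i<j}$ be a point nearest to $(y_i)_{i<j}$ in a fixed finite $\eps/j$-net of the unit ball of the $\ell^1$-sum of the $H_i$, $i<j$.

Call tuples of the form $\hat y=((\hat y_i)_{i<j},(\nu_l)_{l<j})$ {\em simple}, and measure their differences by the seminorm $|\hat y|=\sum_{i<j}\norm{\hat y_i}+\sum_{l<j}\mathsf t_l(\nu_l)$. For $y,z$ in the unit ball,
\begin{equation}\label{approx}
|\hat y-\hat z|-2\eps\le\norm{y-z}\le|\hat y-\hat z|+2\eps+\norm y_{\ge j}+\norm z_{\ge j}.
\end{equation}
The seminorm depends on the phases $\theta$ of $Q$, and we write $|\cdot|_\theta$ when these vary.

\smallskip
{\em Step 2: choice of the graph.}
For primes $\ell,\ell'\equiv1\bmod4$ with $\ell'>\ell^8$, there is a connected $(\ell+1)$-regular graph with at most $(\ell')^3$ vertices, girth at least $2\log_\ell\ell'$ and second largest adjacency eigenvalue at most $2\sqrt\ell$ \cite{LPS}. Take $\ell^a<\ell'<2\ell^a$, with $a$ large and fixed, and let $\ell\to\infty$. We obtain a graph $Q$, of degree $\Delta$ say, that meets all lower bounds imposed so far, has second eigenvalue at most $\Delta/2$, and has $\Delta/\log|Q|$ as large as we wish.

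Let $G$ be a map from $M_j$ to the simple tuples. Its {\em description} consists of the net points and the signs in each $G(m)$, together with the following data on the lists of atoms of its samples. Atoms lying in $Q$ or in earlier graphs are given explicitly. For the remaining atoms we give, for each $l<j$, their places in the lists and their joint $16D_l$-pattern, taken over all $m$ at once.

If the later girths are large enough in terms of $|Q|$, then at most $\exp(O(|Q|\log|Q|))$ descriptions can occur, even when all choices of later graphs are allowed. Only the patterns need comment. Consider a list of $s=O(|Q|)$ atoms and let $L=16D_l$. Choose a spanning forest for the relation $d\le L$ on the list and take the union of the corresponding geodesics. This has at most $Ls$ edges. If the girths exceed $L(s+1)$, it is a forest, and adding a geodesic of length at most $L$ between listed atoms cannot create a cycle. So it already contains all such geodesics. The pattern can thus be read from a forest with $O(s)$ vertices, its phases, and the positions of the atoms over it. There are $\exp(O(s\log s))$ possibilities for these.

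For atoms $m,m'$ over the two ends of an edge $e$, let $\theta^{m,m'}$ agree with $\theta$ off $e$ and make $m\sim m'$. Put
$$
\partial(m,m')=|G(m)-G(m')|_{\theta^{m,m'}}.
$$
This number is $O(1)$ and does not depend on the phase of $e$. By Lemma \ref{patterns}(c), it is determined by $\theta$ and the description of $G$. By the same lemma, for a fixed description it involves the phases of only $O(1)$ edges, namely those on geodesics of length at most $16D$ between atoms of $G(m)$ and $G(m')$.

Choose the phases of $Q$ independently and uniformly. Fix a description, $\tau\in U$ and $p\in[1,n]$. Let $Z_e$ be the average of $\partial(\tau m,m')^p-\partial(m,m')^p$ over the $2q$ ordered pairs $m\sim m'$ above $e$. When only the phase of $e$ is resampled, $(m,m')$ and $(\tau m,m')$ are both uniform among all ordered pairs above $e$. So $Z_e$ has mean zero given the other phases. It depends on at most $b=O(1)$ of those.

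A directed graph with outdegrees at most $b$ is $(2b+1)$-colourable. We can therefore split the edges of $Q$ into $2b+1$ classes so that no $Z_e$ depends on another edge of its own class. Given the phases outside a class, the $Z_e$ in that class are independent, centred and bounded. By Hoeffding's inequality, the average of all the $Z_e$ exceeds $\eps^n/2$ with probability at most $(2b+1)e^{-c\Delta|Q|}$, where $c>0$ is a constant. Take a union bound over the descriptions, over $\tau$, and over a sufficiently fine finite net of exponents $p$. If $\Delta/\log|Q|$ is large, we find phases $\theta$ so that
\begin{equation}\label{mixing}
\big(\Ex\,\partial(\tau m,m')^p\big)^{1/p}\le\big(\Ex\,\partial(m,m')^p\big)^{1/p}+\eps
\end{equation}
for all $G$, all $\tau\in U$ and all $p\in[1,n]$. We fix these phases.

\smallskip
{\em Step 3: bounded maps.}
Suppose that $F$ takes values in the unit ball and let $G(m)=\widehat{F(m)}$. Write $\nu^m$ for the component of $G(m)$ in $\ell^1(\Sigma_n)$, and $S_m$ for the set of atoms of its samples that lie in $Q$. Thus $|S_m|\le rt$.

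Given $m$ and $k$, put $\tau=\tau_k$ and choose a test $g$ on $Q$, with centres $c,c'$, that maximises $|\langle g,\nu^{\tau m}-\nu^m\rangle|$. If the tests on $Q$ are omitted from $|\cdot|$, the resulting seminorm is independent of $\theta$. Hence, for every $m'\sim m$,
\begin{equation}\label{split}
|G(\tau m)-G(m)|\le\partial(\tau m,m')+\partial(m,m')+|\langle g,\nu^{\tau m}-\nu^m\rangle|.
\end{equation}

Let $v,v'$ be the vertices of $m,m'$. The ball of radius $6D$ about $v$ is a tree, which the edge $vv'$ divides into a $v$-side and a $v'$-side. Call $(m,m',k)$ {\em good} if the $v'$-side contains no member of $S_{\tau m}\cup\{c,c'\}$ and the $v$-side contains no member of $S_{m'}$. Given $m$ and $k$, the first condition excludes at most $rt+2$ neighbours $m'$. Given $m'$, the second excludes at most $rt$ neighbours $m$. So a triple fails to be good with probability $O(1/\Delta)$. With $\Delta$ large, such triples contribute at most $\eps$ to the $L^p$-norm of the left side of \eqref{split}.

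Fix a good triple. Let $\tilde g$ be the test with the same $\psi,c,c'$ as $g$, but computed with the phases $\theta^{\tau m,m'}$. Writing $\mu=\mu_n(F(m'))$, we claim that
\begin{equation}\label{gauge}
\langle\tilde g,\nu^{\tau m}\rangle=\langle g,\nu^{\tau m}\rangle,\qquad|\langle\tilde g-g,\nu^{m'}\rangle|\le Y_k+2\eps,
\end{equation}
where $Y_k=\sum_\sigma|\mu(\sigma)|\beta_k(v,\sigma_j)$.

The test $g$ only involves atoms and edges within distance $3D$ of $c$. So $\tilde g=g$ if $d(c,v)>3D$. Otherwise all of these lie in our tree, and $c,c'$ are on the $v$-side. The change of phase multiplies $\theta(a,a')$ by $\tau$ when $a$ is on the $v'$-side and $a'$ on the $v$-side, by $\overline\tau$ in the opposite case, and by $1$ when they are on the same side.

For a sample $\sigma$ of $\nu^{\tau m}$, all relevant atoms are on the $v$-side. Thus $B\sigma(c)$, $B\sigma(c')$ and $(B\sigma)^*(c)$ are unchanged, which gives the first part of \eqref{gauge}. For a sample $\sigma$ of $\nu^{m'}$, all relevant atoms are on the $v'$-side, and so $\tilde g(\sigma)=g(\tau\sigma)$. If a centre is farther than $D$ from $v$, then $B\sigma$ vanishes there and $g(\tau\sigma)=g(\sigma)=0$ for all these samples. If not, recall that both $g$ and $g(\tau\,\cdot)$ are tests. We may therefore replace $\nu^{m'}$ by $\mu$ at a cost of $2\eps$, and Lemma \ref{tests}(b) completes the proof of \eqref{gauge}.

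It follows that
\begin{align*}
|\langle g,\nu^{\tau m}-\nu^m\rangle|
&\le|\langle\tilde g,\nu^{\tau m}-\nu^{m'}\rangle|+|\langle\tilde g-g,\nu^{m'}\rangle|+|\langle g,\nu^{m'}-\nu^m\rangle|\\
&\le\partial(\tau m,m')+Y_k+2\eps+\partial(m,m').
\end{align*}
Only samples with $\sigma_j\ne0$ contribute to $Y_k$, and these belong to sets $\Sigma^i$ with $i\ge j$. Thus $\sum_kY_k\le40w^{-1}\norm{F(m')}_{\ge j}$ for every pair $m\sim m'$. Since $K\ge w^{-p}$, we get $(\Ex Y_k^p)^{1/p}\le40\,\mathsf{tail}(F)$. Combining this with \eqref{approx}, \eqref{mixing} and \eqref{split}, we conclude that
\begin{equation}\label{bounded}
\mathsf{rot}(F)\le4\;\mathsf{edge}(F)+42\;\mathsf{tail}(F)+15\eps.
\end{equation}

\smallskip
{\em Step 4: general maps.}
We truncate, using Matou\v sek's extrapolation argument \cite{Mat}. Let $F\ne0$ be arbitrary and put $R=2q\,\mathsf{size}(F)$ and $h(m)=(\norm{F(m)}-R)_+$. By Markov's inequality, $h$ is nonzero on at most $|Q|/2$ atoms. The eigenvalue bound gives $\Ex\mathbf 1_A(v)\le2\Ex|\mathbf 1_A(v)-\mathbf 1_A(v')|$ for vertex sets with $|A|\le|Q|/2$. Apply this to the level sets of the function that averages $h^p$ above each vertex. With H\"older's inequality, we obtain
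$$
\Ex h^p\le2\,\Ex|h(m)^p-h(m')^p|\le4p\;\mathsf{edge}(F)\,(\Ex h^p)^{1-1/p}.
$$
Hence $(\Ex h^p)^{1/p}\le4p\,\mathsf{edge}(F)$. Let $F_0$ be $F$ followed by the radial retraction onto the ball of radius $R$, which is $2$-Lipschitz and does not increase $\norm\cdot_{\ge j}$. Then $\norm{F(m)-F_0(m)}=h(m)$, and \eqref{bounded} applied to $F_0/R$ gives
$$
\mathsf{rot}(F)\le(8p+8)\,\mathsf{edge}(F)+42\;\mathsf{tail}(F)+15\eps R.
$$
As $\eps R=2\,\mathsf{size}(F)/D$, this implies \eqref{poincare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Choose the graphs by Lemma \ref{inequality} and $\phi$ by Lemma \ref{map}. The assertion is trivial if $\omega_f(s)$ is $0$ or $\infty$. After rescaling and translating, it thus suffices to consider $f$ with $f(0)=0$ and $\omega_f(1)\le1$, and to prove that $\kappa_f(4n)\le250p$ for all $n\ge p$. Fix such an $n$.

Choose $j_1<\dots<j_N$ in $I_n$ successively so that
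\begin{equation}\label{sparse}
\int_\Omega\norm{f(x)}_{\ge j_a}^p\le1
\end{equation}
for each of the finitely many vectors $x=\sum_{i<a}h_im_i$ with $m_i\in M_{j_i}$ and $h_i\in\{0,\frac1D,\dots,1\}$. This is possible by dominated convergence. Now let $m_i\in M_{j_i}$ be independent and uniform. For a $D$-element set $S\subseteq\{1,\dots,N\}$ and for $J\subseteq\N$, put
$$
x_S=\sum_{i=1}^N\frac{|S\cap[i,N]|}D\,m_i,\qquad A_S(J)=\Big(\Ex\int_\Omega\Big(\sum_{i\in J}\rho_i(f(x_S))\Big)^p\Big)^{1/p}.
$$
The set function $A_S$ is subadditive, while $A_S^p$ is superadditive on disjoint sets. By \eqref{atoms} we have $\norm{x_S}\le D$, so $A_S(\N)\le D$. If $S$ and $S'$ interlace, the coefficients of $x_S$ and $x_{S'}$ differ by at most $1/D$. Then $\norm{x_S-x_{S'}}\le1$ and hence $|A_S(J)-A_{S'}(J)|\le1$.

Colour each set $T=\{t_1<\dots<t_{D+2}\}$ by the set of those $l\le D+1$ for which
$$
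A_{T\setminus\{t_l,t_{l+1}\}}\big([j_{t_l},j_{t_{l+1}}[\big)\le1/D,
$$
and let $H$ be a homogeneous set of size $5D^{2n}$. Every $l$ belongs to its colour. Indeed, let $S$ consist of the first $l-1$ and the last $D-l+1$ elements of $H$. Between these two groups there are $D^{2n}$ successive pairs from $H$. By superadditivity, one of the corresponding intervals $J$ has $A_S(J)^p\le D^{p-2n}\le D^{-p}$. Consequently,
$$
A_S([j_a,j_b[)\le1/D\quad\text{whenever }S\subseteq H,\ a<b\text{ are in }H\text{ and }S\cap[a,b]=\emptyset.
$$

Pick elements
$$
b_0<s_1<b_1<s_1'<b_2<\dots<s_D<b_{2D-1}<s_D'<b_{2D}
$$
of $H$, and let $S=\{s_1,\dots,s_D\}$ and $S'=\{s_1',\dots,s_D'\}$. Let $J_0$ and $J_1$ be the unions of the intervals $[j_{b_l},j_{b_{l+1}}[$ over even and odd $l<2D$ respectively. Then $A_S(J_1)\le1$ and $A_S(J_0)\le A_{S'}(J_0)+1\le2$. With \eqref{sparse}, we find that
$$
A_S([j,\infty[)\le4,\qquad\text{where }j=j_{b_0}.
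$$

The atom $m=m_{b_0}\in M_j$ has coefficient $1$ in $x_S$. Fix the other atoms and a point of $\Omega$, and apply \eqref{poincare} to the value of $f(x_S)$ at that point, viewed as a function of $m$. Then take $L^p$-norms over the variables that were fixed. Since $\norm{m-m'}\le1$ for $m\sim m'$, Minkowski's inequality gives
$$
\Big(\Ex\big\lVert f\big(x_S+(\tau_k-1)m\big)-f(x_S)\big\rVert^p\Big)^{1/p}\le16p+42\cdot4+30\le250p.
$$
On the other hand, $\norm{(\tau_k-1)m}\ge4D/q=4n$ for all $k$ and $m$. Thus $\kappa_f(4n)\le250p$.
\end{proof}

Braga's problem also concerns {\em solvent} maps, that is, maps $\phi$ for which, for every $n$, the inequality $\norm{\phi(x)-\phi(y)}\ge n$ holds whenever $\norm{x-y}$ lies in a suitable interval of length $n$. A uniformly continuous almost uncollapsed map into $E$ yields a uniformly continuous solvent map into $\ell^2(E)$ \cite{Ros1,Braga}. Taking $Y=\ell^2(E)$ in Theorem \ref{counter} therefore settles this part of the problem too.

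\begin{cor}
There are separable Banach spaces $X$ and $Y$, with $Y$ isometric to $\ell^2(Y)$, so that $X$ has a uniformly continuous solvent map into $Y$ but embeds neither uniformly nor coarsely into $Y$.
\end{cor}

In particular, neither $(*)$ nor the theorem of \cite{Ros2} extends to almost uncollapsed maps. Finally, the restriction to $p<\infty$ in Theorem \ref{counter} is necessary. If $\phi$ is uniformly continuous and almost uncollapsed with $\phi(0)=0$, and if $\alpha>1$ is close enough to $1$, then $x\mapsto(\phi(\alpha^{-l}x))_{l\ge0}$ is a uniformly continuous uncollapsed map into $c_0(E)$.

\end{document}
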